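\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\ch}[1]{\mathsf{#1}}
\newcommand{\card}[1]{\lvert#1\rvert}
\newcommand{\tv}[1]{\left\lVert#1\right\rVert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\Sim}{\ch{Sim}}
\newcommand{\ROT}{\ch{ROT}}
\newcommand{\Bern}{\textnormal{Bernoulli}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Every Nontrivial Noisy Channel Is Complete for One-Way Secure Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We determine which finite channels are complete for one-way secure
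  computation between a semi-honest sender and a computationally
  unbounded receiver. A channel is complete if, and only if, two of its
  rows are different and have intersecting supports. Every such channel
  realizes every finite target channel with statistical error $\eps$
  from a number of uses that is polynomial in $1/\eps$ and in the
  target's alphabet sizes. Over the binary erasure channel the protocol
  also runs in polynomial time. In particular, random oblivious transfer
  over this channel, which had been reported to be
  information-theoretically impossible, is possible with no
  computational assumption.
\end{abstract}

\begin{IEEEkeywords}
  Binary erasure channel, channel simulation, completeness,
  oblivious transfer, one-way secure computation, pivotal bits.
\end{IEEEkeywords}

\section{Introduction}

A sender is connected to a receiver by a discrete memoryless channel
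$\ch{W}$ and by nothing else: there is no feedback and no shared
randomness (Figure~\ref{fig:model}). The two wish to imitate one use of
another channel $\ch{F}$. The receiver should obtain a sample of the
output of $\ch{F}$ and learn nothing more about the sender's input, and
the sender should not learn which sample was obtained. The channel
$\ch{W}$ is \emph{complete} if every finite $\ch{F}$ can be imitated with
arbitrarily small error. Here we find all the complete channels.

\begin{figure}[h]
\centering
\begin{tikzpicture}[>=latex,thick,
  box/.style={draw,rectangle,minimum height=1cm,minimum width=1.7cm}]
\node[box] (e) at (0,0) {Encoder};
\node[box] (w) at (3.5,0) {$\ch{W}^n$};
\node[box] (d) at (7,0) {Decoder};
\draw[->] (-2.3,0) -- node[above] {$a$} (e);
\draw[->] (e) -- node[above] {$X$} (w);
\draw[->] (w) -- node[above] {$Y$} (d);
\draw[->] (d) -- node[above] {$\hat B$} (9.3,0);
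\end{tikzpicture}
\caption{One-way secure computation. Given $X$, the output $\hat B$
  should have law $\ch{F}(\cdot|a)$, and $Y$ should reveal no more about
  $a$ than one sample from this law.\label{fig:model}}
\end{figure}

This setting is known as \emph{one-way secure computation}. It was
introduced by Garg, Ishai, Kushilevitz, Ostrovsky, and
Sahai~\cite{GIKOS15}. The central target is \emph{random oblivious
transfer} (ROT), in which the receiver obtains one of two messages and
the sender does not know which. Garg et al.\ showed that ROT of long
strings is complete, and they left open the completeness of channels
with fixed alphabets. Agrawal et al.~\cite{AIK20} showed that one such
channel, ROT of single bits, is complete with inverse-polynomial error,
and that no finite channel is complete with negligible error. Which
finite channels are complete remained open.

The most common channels were thought not to be. In~\cite{GIKOS15} it
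is stated that ROT cannot be realized information-theoretically over the
binary erasure channel (BEC). For this reason Agrawal et
al.~\cite{AIK21} turned to computationally bounded receivers, and they
realized ROT over the BEC with inverse-polynomial error from ideal
obfuscation. We obtain inverse-polynomial error against unbounded
receivers with no assumption. Our theorem thus contradicts the
impossibility statement insofar as it is meant to exclude every
sufficiently small error. It is consistent with impossibility for
negligible error, and for decoders that never output a wrong message. We
do not examine the proof in~\cite{GIKOS15} line by line, but
Section~\ref{sec:example} explains why the correlation inequality behind
it gives no attack on our protocol.

Our main tool is a small random monotone circuit that is almost always
equal to one, although a typical input has many pivotal bits. The sender
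can hide one more pivotal bit among these and let the channel decide its
value. Nearly constant monotone functions with many pivotal bits were
built from tribes by Galicza~\cite{Galicza19}, with a number of pivotal
bits that is logarithmic in the size. We need polynomially many. We use
exponentially many wide random clauses, in the manner of
Talagrand~\cite{Talagrand96}, and we generate them by alternating random
layers, which recall those of Valiant~\cite{Valiant84}. For channels
such as the binary symmetric channel (BSC) we also use the standard
truncation argument of channel resolvability~\cite{HV93,Hayashi06}.

\section{The Main Result}

All channels have finite alphabets. The \emph{row} $\ch{W}_x$ of a
channel $\ch{W}$ is the law of its output when its input is $x$. We
write $\tv{P-Q}$ for the total variation distance, which is half the
$\ell_1$ distance.

Let $\ch{F}$ be a channel with input alphabet $\set{A}$ and output
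alphabet $\set{B}$. A \emph{protocol} for $\ch{F}$ over the channels
$\ch{G}_1,\ldots,\ch{G}_n$ consists of a randomized encoder and a
decoder. The encoder maps $a\in\set{A}$ to $X=(X_1,\ldots,X_n)$. Each
$X_i$ is sent independently over $\ch{G}_i$, and the decoder maps the
received sequence $Y=(Y_1,\ldots,Y_n)$ to $\hat B\in\set{B}$. When every
$\ch{G}_i$ is $\ch{W}$ we speak of a protocol with $n$ uses of $\ch{W}$.

The protocol \emph{realizes $\ch{F}$ with error $\eps$} if there are laws
$\{\Sim_b\}_{b\in\set{B}}$ for $Y$ such that, for every $a\in\set{A}$,
\begin{subequations}
\begin{IEEEeqnarray}{rCl}
  \E\,\bigl\lVert P_{\hat B|X}-\ch{F}_a\bigr\rVert &\le& \eps,
  \label{eq:sender}\\
  \Bigl\lVert P_Y-\sum_{b\in\set{B}}\ch{F}_a(b)\,\Sim_b\Bigr\rVert
  &\le& \eps.\label{eq:receiver}
\end{IEEEeqnarray}
\end{subequations}
This is the statistical, semi-honest form of the definition
in~\cite{GIKOS15,AIK20}. Condition~\eqref{eq:sender} expresses
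correctness and privacy against the sender. Its left-hand side is
unchanged if we also condition on the encoder's randomness, because the
latter affects $\hat B$ only through $X$. Condition~\eqref{eq:receiver}
expresses privacy against the receiver, whose computing power is not
limited.

The channel $\ROT_\ell$ takes a pair $(m_0,m_1)$ of $\ell$-bit strings
and produces $(i,m_i)$, with $i$ uniform on $\{0,1\}$. We call $\ch{W}$
\emph{trivial} if every two of its rows are either equal or have disjoint
supports, and \emph{nontrivial} otherwise. Our main result is that this
distinction alone decides completeness.

\medskip
\begin{theorem}\label{thm:main}
  Let $\ch{W}$ be a finite channel.
  \begin{enumerate}
  \item If $\ch{W}$ is nontrivial, then there is a constant
    $c=c(\ch{W})$ such that every finite channel $\ch{F}$ can be
    realized with any error $\eps\in(0,1/2]$ from at most
    $(\card{\set{A}}\card{\set{B}}/\eps)^c$ uses of $\ch{W}$.
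  \item If two rows of $\ch{W}$ have supports that intersect but are not
    equal, then the encoder and the decoder can also be made to run in
    time $(\card{\set{A}}\card{\set{B}}/\eps)^c$.
  \item If $\ch{W}$ is trivial, then every protocol for $\ROT_1$ over
    $\ch{W}$ has error at least $1/10$.
  \end{enumerate}
\end{theorem}
\medskip

In running times we count as one step an arithmetic operation on the
entries of $\ch{W}$ and $\ch{F}$, and the drawing of a bit of prescribed
bias. The cost of ROT is polynomial even in the length of the strings:

\medskip
\begin{corollary}\label{cor:strings}
  Every nontrivial $\ch{W}$ realizes $\ROT_\ell$ with error
  $\eps\in(0,1/2]$ from at most $(\ell/\eps)^{c'(\ch{W})}$ uses. Under
  the hypothesis of Part~2 the running time obeys the same bound.
\end{corollary}
\medskip

\begin{remark}
  The error cannot be made negligible in the number of uses~\cite{AIK20}.
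  We make no claim about a sender who deviates from the protocol. For
  channels not covered by Part~2, our decoder searches a codebook of
  exponential size, although the number of channel uses is polynomial.
\end{remark}

\section{Proof of the Main Result}

The direct part is a chain of three reductions through two auxiliary
channels. Let $0<p<1$ and $q=1-p$. The \emph{Z-channel} $\ch{Z}_p$ maps
$0$ to $0$, and it maps $1$ to a $\Bern(p)$ bit. The \emph{hidden-coin
channel} $\ch{H}_p$ has the inputs $0$, $1$, and $*$. It maps $0$ to $0$,
maps $1$ to $1$, and maps $*$ to a $\Bern(p)$ bit. We realize $\ch{Z}_p$
from $\ch{W}$, then $\ch{H}_p$ from $\ch{Z}_p$, and then $\ch{F}$ from
$\ch{H}_p$. We begin with two lemmas.

\medskip
\begin{lemma}\label{lem:compose}
  Suppose that a protocol over $\ch{G}_1,\ldots,\ch{G}_n$ realizes
  $\ch{F}$ with error $\eps$. Replace each $\ch{G}_i$ by an independent
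  run of a protocol that realizes it with error $\delta$. The resulting
  protocol realizes $\ch{F}$ with error $\eps+n\delta$.
\end{lemma}
\begin{IEEEproof}
  Let $U_i$ be the input intended for $\ch{G}_i$, let $X_i$ be its
  encoding, and let $V_i$ be the output of the $i$-th inner decoder.
  Given all the $(U_i,X_i)$, the $V_i$ are independent. Their joint law
  is therefore within $\sum_i\lVert P_{V_i|X_i}-(\ch{G}_i)_{U_i}\rVert$
  of the law of the outputs of $\ch{G}_1,\ldots,\ch{G}_n$. This sum has
  mean at most $n\delta$. Applying the outer decoder and the triangle
  inequality gives~\eqref{eq:sender}.

  Given the $U_i$, the received sequence is within $n\delta$ of what is
  obtained by feeding each $U_i$ to $\ch{G}_i$ and applying the inner
  simulators. The outputs of the $\ch{G}_i$ are in turn within $\eps$ of
  what the outer simulator produces from a sample of $\ch{F}_a$.
  Composing the simulators gives~\eqref{eq:receiver}.
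\end{IEEEproof}

\medskip
If $P$ has density $\Lambda$ with respect to $Q$, then by the
Cauchy--Schwarz inequality
\begin{equation}\label{eq:cs}
  \tv{P-Q}\le\tfrac12\sqrt{\textnormal{Var}_Q(\Lambda)}.
\end{equation}
This variance is denoted $\chi^2(P\|Q)$.

\medskip
\begin{lemma}\label{lem:plant}
  Draw $m$ independent samples from $Q$, and replace the one at a
  uniformly chosen position by a sample from $P$, where
  $\supp P\subseteq\supp Q$. The resulting law is within
  $\frac12\sqrt{\chi^2(P\|Q)/m}$ of $Q^m$.
\end{lemma}
\begin{IEEEproof}
  Its density with respect to $Q^m$ is $\frac1m\sum_i P(y_i)/Q(y_i)$,
  whose variance is $\chi^2(P\|Q)/m$. Now use~\eqref{eq:cs}.
\end{IEEEproof}

\medskip
\begin{proposition}\label{prop:Z}
  Let $\ch{W}$ be nontrivial. There is some $p\in(0,1)$ such that the
  noiseless binary channel and $\ch{Z}_p$ can each be realized with error
  $\delta$ from a number of uses of $\ch{W}$ that is polynomial in
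  $1/\delta$. Under the hypothesis of Part~2 of Theorem~\ref{thm:main},
  the running time is polynomial too.
\end{proposition}
\begin{IEEEproof}
  Choose inputs $x_0,x_1$ whose rows are different and have intersecting
  supports. If possible, choose them with unequal supports.

  To send a noiseless bit $b$, repeat $x_b$ a total of
  $O(\log(1/\delta))$ times. The decoder counts the occurrences of an
  output letter on which the two rows differ, and it errs with
  probability at most $\delta$ by Hoeffding's inequality. The simulator
  knows $b$ and reproduces $P_Y$ exactly. For $\ch{Z}_p$ we distinguish
  two cases.

\medskip\noindent
\emph{Case I: The supports are not equal.}

\noindent
  Let $\set{T}=\supp\ch{W}_{x_0}$. After swapping $x_0$ and $x_1$ if
  necessary, $p=1-\ch{W}_{x_1}(\set{T})$ lies in $(0,1)$. On input $0$
  the encoder sends $x_0$ in all of $m$ positions. On input $1$ it sends
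  $x_1$ in one uniformly chosen position and $x_0$ in the others. The
  decoder outputs $1$ if some received letter is outside $\set{T}$.
  Then~\eqref{eq:sender} holds with error zero.

  Let $\Sim_0=\ch{W}_{x_0}^m$, and let $\Sim_1$ be the law of $Y$ given
  input $1$ and output $1$. Given input $1$ and output $0$, the law of
  $Y$ is that of Lemma~\ref{lem:plant} with $Q=\ch{W}_{x_0}$ and
  $P=\ch{W}_{x_1}(\cdot\,|\set{T})$. Hence~\eqref{eq:receiver} holds with
  error $O(m^{-1/2})$, and $m=O(\delta^{-2})$ suffices.

\medskip\noindent
\emph{Case II: The supports are equal.}

\noindent
  The BEC with erasure probability $1/2$ falls under Case~I. By
  Lemma~\ref{lem:compose} it thus suffices to realize this BEC, which we
  shall do with error $7\delta$ for any $\delta\le1/4$.

  Use $\ch{W}$ in pairs to obtain a binary-input channel with rows
  $\ch{V}_0=\ch{W}_{x_0}\times\ch{W}_{x_1}$ and
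  $\ch{V}_1=\ch{W}_{x_1}\times\ch{W}_{x_0}$. These are different and have
  the same support, to which we restrict the outputs. Put
  $Q=(\ch{V}_0+\ch{V}_1)/2$ and $\imath(s;y)=\ln(\ch{V}_s(y)/Q(y))$. By
  symmetry, the law of $\imath(s;Y)$ under $\ch{V}_s$ does not depend on
  $s$. It has a positive mean $I$. Its variance is also positive, since a
  constant ratio $\ch{V}_s/Q$ on the common support would force
  $\ch{V}_s=Q$. Extend $\imath$ additively to words of length $m$. For a
  uniform word $S$ and every $y$,
  \begin{equation}\label{eq:mean1}
    \E\,e^{\imath(S;y)}=1.
  \end{equation}

  Let $L=\lceil e^{mI}\rceil$ and $\tau=2\ln(1/\delta)$. Draw two
  codebooks $\set{C}_0$ and $\set{C}_1$, each of $L$ independent uniform
  words. On input $b$ the encoder sends a uniformly chosen entry of
  $\set{C}_b$. Say that $s$ \emph{fits} $y$ if $\imath(s;y)>\ln L+\tau$.
  The decoder outputs $b$ if exactly one of the $2L$ entries fits and
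  that entry is in $\set{C}_b$. Otherwise it outputs an erasure $\bot$.

  Let $E_+$ be the event that the sent word fits, and $E_-$ the event
  that its value of $\imath$ is at most $\ln L-\tau$. Their conditional
  probabilities $\pi_+$ and $\pi_-$ given the sent word do not depend on
  that word. By the Berry--Esseen theorem, some
  $m=O(\delta^{-2}\tau^2)$ gives
  \begin{equation}\label{eq:be}
    \lvert\pi_+-1/2\rvert\le\delta,\qquad
    \lvert\pi_--1/2\rvert\le\delta.
  \end{equation}
  Let $e_b$ be the probability, on input $b$, that an entry other than
  the sent one fits. By~\eqref{eq:mean1} and Markov's inequality, its
  mean over the codebooks is at most $2e^{-\tau}=2\delta^2$.

  Next put $g(s,y)=e^{\imath(s;y)}\,
  \mathbf{1}\{\imath(s;y)\le\ln L-\tau\}$. On input $b$, the probability
  of $\{Y=y\}\cap E_-$ is
  \begin{equation*}
    \mu_b(y)=Q^m(y)\,\frac1L\sum_{s\in\set{C}_b}g(s,y).
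  \end{equation*}
  Its mean $\bar\mu(y)$ over the codebooks does not depend on $b$ and has
  total mass $\pi_-$. By~\eqref{eq:mean1}, the variance of $g(S,y)$ is at
  most $Le^{-\tau}$. Hence
  $\Delta_b=\sum_y\lvert\mu_b(y)-\bar\mu(y)\rvert$ has mean at most
  $e^{-\tau/2}=\delta$. We can therefore fix codebooks for which
  $e_0+e_1+\Delta_0+\Delta_1\le6\delta$.

  Unless another entry fits, the decoder outputs $b$ on $E_+$ and $\bot$
  off $E_+$. So~\eqref{eq:sender} holds with error
  $\delta+e_b\le7\delta$. Let $\Sim_\bot=\bar\mu/\pi_-$, and let $\Sim_b$
  be the law of $Y$ given input $b$ and $E_+$. On input $b$, the law
  $P_Y$ is the sum of $\pi_+\Sim_b$, of $\mu_b$, and of a measure of mass
  at most $2\delta$. By~\eqref{eq:be}, its $\ell_1$ distance from
  $(\Sim_b+\Sim_\bot)/2$ is at most $\Delta_b+4\delta\le10\delta$. This
  proves~\eqref{eq:receiver}.
\end{IEEEproof}

\medskip
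We next construct the circuit that turns $\ch{Z}_p$ into $\ch{H}_p$. Fix
$0<\delta\le1/2$. Let $k=2^h$ be the least power of two that is at least
$5/\delta^3$. Let $t$ be the least integer such that $t\ge2q/p$ and
$q^t\le1/(4k)$, and define
\begin{equation}\label{eq:params}
  \rho=q^t,\qquad d=\lceil1/\rho\rceil,\qquad
  R=\lceil\delta/\rho\rceil,\qquad
  w=\lceil4k/(\rho\delta^2)\rceil.
\end{equation}
For fixed $p$, the numbers $k,t,1/\rho,d,R,w$ are all polynomially
bounded in $1/\delta$. Also $\rho k\le1/4$, $\rho\le\min\{\delta,1/16\}$,
and $R\le w$.

Take a complete binary tree of height $h$, and place $w$ \emph{gates} at
each of its nodes. Each gate at a leaf owns a block of $t$ input bits.
The blocks are disjoint, so there are $kwt$ input bits. Each gate at an
internal node is given a list of $d$ \emph{pairs} $(u,u')$, where $u$ is a
gate of the left child and $u'$ is a gate of the right child. All the
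members of all the pairs are drawn independently and uniformly. We denote
these choices by $\Gamma$. The first $R$ gates at the root are the
\emph{output gates}.

Given $y\in\{0,1\}^{kwt}$, a leaf gate is \emph{dead} if $y$ vanishes on
its block. An internal gate is dead if both members of one of its pairs
are dead. Let $f_\Gamma(y)$ be $0$ if some output gate is dead and $1$
otherwise. It can be evaluated from the leaves up in time polynomial in
$1/\delta$.

The only \emph{certificate} of a leaf gate is its block. A certificate of
an internal gate is obtained by choosing one of its $d$ pairs and a
certificate of each member, and taking their union. We count certificates
with multiplicity. A gate of height $j$ then has $d^{2^j-1}$
certificates, and it is dead if, and only if, $y$ vanishes on one of
them. Each of them has exactly $2^jt$ bits, because different leaves own
different bits.

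Let $P$ be the law of $(\Gamma,Y)$ when $Y$ has independent $\Bern(p)$
components and is independent of $\Gamma$. For a gate $v$, count its
certificates on which $Y$ has no one, and those on which $Y$ has exactly
one one. Let $D_v$ and $N_v$ be these two counts, each divided by its mean
under $P$. Define
\begin{equation}\label{eq:Lambda}
  \Lambda=\frac1R\sum_{v\text{ an output gate}}N_v.
\end{equation}
The next lemma says that a certificate rarely vanishes, whereas the
number of certificates that miss vanishing by one bit is concentrated.

\medskip
\begin{lemma}\label{lem:circuit}
  Under $P$, the probability that $f_\Gamma(Y)=0$ is at most $3\delta$,
  and $\textnormal{Var}(\Lambda)\le3\delta^2$.
\end{lemma}
\begin{IEEEproof}
  The output gates have $Rd^{k-1}$ certificates, each of which vanishes
  with probability $\rho^k$. The first claim follows from
  \begin{equation*}
    Rd^{k-1}\rho^k=(R\rho)(d\rho)^{k-1}
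    \le(\delta+\rho)(1+\rho)^k\le2\delta e^{1/4}\le3\delta.
  \end{equation*}

  For an internal gate $v$, summing over its pairs $(u,u')$ gives
  \begin{equation}\label{eq:rec}
    D_v=\frac1d\sum D_uD_{u'},\qquad
    N_v=\frac1d\sum\frac{D_uN_{u'}+N_uD_{u'}}{2}.
  \end{equation}
  For a gate $v$ of height $j$ put
  \begin{equation*}
    \alpha_j=\rho\,\E[D_v^2],\qquad
    \gamma_j=\rho\,\E[D_vN_v],\qquad
    \sigma_j=\rho\,\E[N_v^2].
  \end{equation*}
  Let $\beta_j$ be the largest of $\E[D_vD_{v'}]$, $\E[D_vN_{v'}]$, and
  $\E[N_vN_{v'}]$, where $v$ and $v'$ are drawn independently and
  uniformly from the gates of one node of height $j$. At the leaves
  distinct gates are independent, and
  \begin{equation}\label{eq:base}
    \alpha_0=1,\qquad\gamma_0=0,\qquad
    \sigma_0=\frac{q}{tp}\le\frac12,\qquad
    \beta_0\le1+\frac1{\rho w}.
  \end{equation}

  Consider two summands in~\eqref{eq:rec} at a node of height $j+1$, and
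  suppose that they come from different list entries, of the same gate or
  of two gates. Their four members are drawn independently, and the left
  and right subtrees are independent. The product of the two summands
  therefore has mean at most $\beta_j^2$. If they come from the same list
  entry, then by the independence of the two subtrees the mean of their
  product is $\alpha_j^2/\rho^2$, $\alpha_j\gamma_j/\rho^2$, or
  $(\alpha_j\sigma_j+\gamma_j^2)/(2\rho^2)$, according to whether none,
  one, or both of them belong to $N_v$. Since $1/d\le\rho$,
  \begin{subequations}\label{eq:moments}
  \begin{IEEEeqnarray}{rCl}
    \alpha_{j+1}&\le&\alpha_j^2+\rho\beta_j^2,\\
    \gamma_{j+1}&\le&\alpha_j\gamma_j+\rho\beta_j^2,\\
    \sigma_{j+1}&\le&\tfrac12(\alpha_j\sigma_j+\gamma_j^2)+\rho\beta_j^2,\\
    \beta_{j+1}&\le&\beta_j^2+
      \frac{\max\{\alpha_{j+1},\gamma_{j+1},\sigma_{j+1}\}}{\rho w},
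      \label{eq:beta}
  \end{IEEEeqnarray}
  \end{subequations}
  where the last term in~\eqref{eq:beta} accounts for the event $v=v'$.

  Put $\lambda_j=(1+2\rho)^{2^j-1}$ and $\theta=1+2/(\rho w)$. Then
  $\lambda_{j+1}=(1+2\rho)\lambda_j^2$, and by~\eqref{eq:params}
  \begin{equation}\label{eq:small}
    1\le\lambda_j\le e^{2\rho k}<2\quad(j\le h),\qquad
    \theta^{2k}\le e^{\delta^2}\le1+2\delta^2<2.
  \end{equation}
  We show by induction that for $0\le j\le h$
  \begin{equation}\label{eq:ind}
    \alpha_j\le\lambda_j,\qquad
    \gamma_j\le2\rho j\lambda_j,\qquad
    \sigma_j\le(2^{-j-1}+8\rho)\lambda_j,\qquad
    \beta_j\le\theta^{2^{j+1}-1}.
  \end{equation}
  For $j=0$ this follows from~\eqref{eq:base}. Assume it for some $j<h$.
  Then $\beta_j^2\le\theta^{2k}<2$, and~\eqref{eq:moments} gives
  \begin{IEEEeqnarray*}{rCl}
    \alpha_{j+1}&\le&\lambda_j^2+2\rho\le\lambda_{j+1},\\
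    \gamma_{j+1}&\le&2\rho j\lambda_j^2+2\rho\le2\rho(j+1)\lambda_{j+1},\\
    \sigma_{j+1}&\le&(2^{-j-2}+4\rho+2\rho^2j^2)\lambda_j^2+2\rho
      \le(2^{-j-2}+8\rho)\lambda_{j+1},
  \end{IEEEeqnarray*}
  where the last step uses $\rho j^2\le\rho2^{j+1}\le\rho k\le1$. All three
  bounds are at most $2$, by~\eqref{eq:small} and because
  $\rho k\le1/4$ and $\rho\le1/16$. Hence~\eqref{eq:beta} gives
  $\beta_{j+1}\le\theta^{2^{j+2}-2}+(\theta-1)\le\theta^{2^{j+2}-1}$,
  which completes the induction.

  At the root, \eqref{eq:ind} yields $\sigma_h\le1/k+16\rho\le5/k$. For
  distinct output gates, $\E[N_vN_{v'}]\le\beta_{h-1}^2\le1+2\delta^2$.
  Consequently,
  \begin{equation*}
    \E[\Lambda^2]\le\frac{\sigma_h}{\rho R}+1+2\delta^2
    \le\frac{5}{k\delta}+1+2\delta^2\le1+3\delta^2.
  \end{equation*}
  Since $\E[\Lambda]=1$, the second claim follows.
\end{IEEEproof}

\medskip
\begin{proposition}\label{prop:H}
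  For fixed $p$, the channel $\ch{H}_p$ can be realized with error
  $4\delta$ over $\ch{Z}_p$ and the noiseless binary channel, with a
  number of uses and a running time that are polynomial in $1/\delta$.
\end{proposition}
\begin{IEEEproof}
  The encoder draws $\Gamma$ and sends it noiselessly. It draws $C$
  uniformly from the $Rd^{k-1}$ certificates of the output gates, by
  choosing an output gate and then choosing pairs from the root down. It
  draws $J$ uniformly from the $kt$ bits of $C$. Over $kwt$ uses of
  $\ch{Z}_p$ it then sends
  \begin{itemize}
  \item on input $1$: ones everywhere;
  \item on input $0$: zeros on $C$ and ones elsewhere;
  \item on input $*$: zeros on $C\setminus\{J\}$ and ones elsewhere.
  \end{itemize}
  The decoder receives $(\Gamma,Y)$ and outputs $f_\Gamma(Y)$.

  On input $1$ the law of $(\Gamma,Y)$ is $P$. Denote its law on input
  $0$ by $P_0$. On input $*$, the bit $Y_J$ is $\Bern(p)$ and is
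  independent of $(\Gamma,C,J)$. Given $Y_J=0$, the law of $(\Gamma,Y)$
  is exactly $P_0$. Given $Y_J=1$, it is a law $P'$ whose density with
  respect to $P$ is
  \begin{equation*}
    \frac{1}{Rd^{k-1}\,kt}\sum_{C}\sum_{J\in C}
    \frac{\mathbf{1}\{y_J=1\text{ and }y\text{ vanishes on }
      C\setminus\{J\}\}}{p\,q^{kt-1}}=\Lambda.
  \end{equation*}
  By Lemma~\ref{lem:circuit} and~\eqref{eq:cs},
  \begin{equation}\label{eq:close}
    \tv{P'-P}\le\delta.
  \end{equation}

  Choose $\Sim_0=P_0$ and $\Sim_1=P$. These are exact on the inputs $0$
  and $1$. On input $*$ the received law is $qP_0+pP'$,
  so~\eqref{eq:receiver} holds with error $\delta$ by~\eqref{eq:close}.

  It remains to check~\eqref{eq:sender}. On input $0$ the output is
  always $0$. On input $1$ it is $1$ except with probability $3\delta$.
  On input $*$ it equals $Y_J$ unless $Y_J=1$ and $f_\Gamma(Y)=0$. By
  Lemma~\ref{lem:circuit} and~\eqref{eq:close}, this has probability at
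  most $4\delta$. Since $Y_J$ is $\Bern(p)$ and independent of the
  encoder's randomness, \eqref{eq:sender} holds with error $4\delta$.
\end{IEEEproof}

\medskip
The last reduction hides one true evaluation of $\ch{F}$ among many
evaluations whose outcomes the sender has fixed and cancelled.

\medskip
\begin{proposition}\label{prop:F}
  For fixed $p$, every finite channel $\ch{F}$ can be realized with error
  $2\delta$ over $\ch{H}_p$ and the noiseless binary channel, with a
  number of uses and a running time that are polynomial in
  $\card{\set{A}}\card{\set{B}}/\delta$.
\end{proposition}
\begin{IEEEproof}
  Identify $\set{B}$ with the integers modulo $\card{\set{B}}$. Let $r$ be
  the least integer with $\max\{p,q\}^r\le\delta/\card{\set{B}}$, and let
  $\mu$ be the law of $r$ independent $\Bern(p)$ bits. Note that $2^r$ is
  polynomial in $\card{\set{B}}/\delta$.

  For every $a\in\set{A}$ there is a mapping
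  $\phi_a\colon\{0,1\}^r\to\set{B}$ that sends $\mu$ to a law within
  $\delta$ of $\ch{F}_a$. Indeed, partition $[0,1)$ into intervals once
  according to $\mu$ and once according to $\ch{F}_a$. Map each interval
  of the first partition to the interval of the second that contains its
  left endpoint. Fewer than $\card{\set{B}}$ intervals are not contained
  in their image, and each has length at most $\delta/\card{\set{B}}$.

  Let $M=\lceil2^r\card{\set{A}}/\delta^2\rceil$. On input $a$, the
  encoder draws $J$ uniformly from $\{1,\ldots,M\}$ and sets $A_J=a$. For
  every $j\ne J$ it independently draws a uniform $A_j\in\set{A}$ and a
  string $\omega_j\sim\mu$. It noiselessly sends $A_1,\ldots,A_M$ and
  \begin{equation*}
    K=\sum_{j\ne J}\phi_{A_j}(\omega_j).
  \end{equation*}
  Over $\ch{H}_p$ it sends $M$ blocks of length $r$. Block $j\ne J$ is
  $\omega_j$, and block $J$ is $(*,\ldots,*)$. The receiver thus obtains
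  $\omega_1,\ldots,\omega_M$, where $\omega_J\sim\mu$ is independent of
  the encoder's randomness. It outputs
  \begin{equation}\label{eq:out}
    \hat B=\sum_{j=1}^M\phi_{A_j}(\omega_j)-K=\phi_a(\omega_J).
  \end{equation}
  Hence~\eqref{eq:sender} holds with error $\delta$.

  Given $b$, the simulator draws $M$ independent pairs $(A_j,\omega_j)$,
  with $A_j$ uniform and $\omega_j\sim\mu$ independent of it, and sets
  $K=\sum_j\phi_{A_j}(\omega_j)-b$. In the protocol, condition on
  $\omega_J=\omega$. By~\eqref{eq:out}, $K$ is then given by the same
  formula with $b=\phi_a(\omega)$. The list of pairs is as in
  Lemma~\ref{lem:plant}, with the point mass at $(a,\omega)$ inserted, for
  which $\chi^2\le\card{\set{A}}/\mu(\omega)$. Averaging over $\omega$, we
  find that the received law is within
  \begin{equation*}
    \sum_\omega\mu(\omega)\,\frac12
    \sqrt{\frac{\card{\set{A}}}{M\mu(\omega)}}
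    \le\frac12\sqrt{\frac{2^r\card{\set{A}}}{M}}\le\delta
  \end{equation*}
  of $\sum_\omega\mu(\omega)\Sim_{\phi_a(\omega)}$. The latter is within
  $\delta$ of $\sum_b\ch{F}_a(b)\Sim_b$, which
  proves~\eqref{eq:receiver}.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
  Let $\ch{W}$ be nontrivial, and take $p$ from Proposition~\ref{prop:Z}.
  Realize $\ch{F}$ with error $\eps/3$ by Proposition~\ref{prop:F}, with
  $n_1$ channel uses in all. Replace each use of $\ch{H}_p$ by the
  protocol of Proposition~\ref{prop:H} with error $\eps/(3n_1)$. The
  result uses $\ch{Z}_p$ and the noiseless channel $n_2$ times in all.
  Replace each of these uses by the protocol of Proposition~\ref{prop:Z}
  with error $\eps/(3n_2)$. By Lemma~\ref{lem:compose}, the final error
  is at most $\eps$. The number of uses is polynomial in
  $\card{\set{A}}\card{\set{B}}/\eps$ at every stage, and so is the
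  running time under the hypothesis of Part~2. This proves Parts~1 and~2.

  Now let $\ch{W}$ be trivial, and consider a protocol for
  $\ch{F}=\ROT_1$ with error $\eps$. Each received letter determines the
  row from which it was drawn. The receiver can thus compute the law of
  $Y$ given $X$, and hence $P_{\hat B|X}$. Let it guess the input $a$
  whose row $\ch{F}_a$ is nearest to $P_{\hat B|X}$. The four rows of
  $\ROT_1$ are at distance at least $1/2$ from one another.
  By~\eqref{eq:sender} and Markov's inequality, the guess is therefore
  correct with probability at least $1-4\eps$. But if $a$ is uniform, then
  no guess based on the output of $\ROT_1$ succeeds with probability above
  $1/2$. By~\eqref{eq:receiver}, $1-4\eps\le1/2+\eps$, so $\eps\ge1/10$.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Corollary~\ref{cor:strings}]
  We combine secret sharing with the anti-concentration of the binomial
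  law, following the idea of~\cite{AIK20}. Let $n$ be the least odd
  integer with $n\ge16\ell^2/\eps^2$, and let $s$ be the least integer
  with $2^s\ge n+\ell$. Fix $n+\ell$ distinct points of
  $\textnormal{GF}(2^s)$. For $i\in\{0,1\}$, the encoder draws a uniform
  polynomial $g_i$ of degree below $(n+1)/2$ whose values at the first
  $\ell$ points are the bits of $m_i$. For each of the other $n$ points
  $z$, it sends $(g_0(z),g_1(z))$ over $\ROT_s$.

  The index $i$ that the receiver obtains more often is uniform and is
  independent of the encoder's randomness. The receiver interpolates
  $g_i$ and outputs $(i,m_i)$, so~\eqref{eq:sender} holds with error zero.
  If it obtains at most $(n+1)/2-\ell$ values of $g_{1-i}$, then these are
  independent and uniform, whatever $m_{1-i}$ is. This fails with
  probability at most $2\ell/\sqrt n\le\eps/2$, because no value of a
  binomial $(n,1/2)$ variable has probability above $1/\sqrt n$. The
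  simulator can thus run the protocol with $m_{1-i}=0$, conditioned on the
  majority being $i$, and~\eqref{eq:receiver} holds with error $\eps/2$.

  The alphabets of $\ROT_s$ are polynomial in $\ell/\eps$. Realize each
  of its uses with error $\eps/(2n)$ by Theorem~\ref{thm:main}, and apply
  Lemma~\ref{lem:compose}.
\end{IEEEproof}

\section{Example}\label{sec:example}

Let $\ch{W}$ be a BEC with erasure probability $q\in(0,1)$. The supports
of its two rows meet only in the erasure, so Case~I applies with
$p=1-q$. A zero of the Z-channel is sent as a block of zeros, and a one as
a block with a single one at a secret position. By
Corollary~\ref{cor:strings}, the BEC realizes $\ROT_\ell$ with error
$\eps$ in time polynomial in $\ell/\eps$, against unbounded receivers.

The impossibility argument of~\cite{GIKOS15} rests on the
Harris--Kleitman inequality~\cite{Harris60,Kleitman66}, by which two
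increasing events are nonnegatively correlated under a product measure.
To see what this inequality gives, fix the sent word, and let $S$ be the
set of unerased positions. For $i\in\{0,1\}$, let $\set{U}_i$ be the event
that the decoder outputs the index $i$ when shown some subset of $S$.
Both events are increasing in $S$, and each has probability at least about
$1/2$. So they occur together with probability at least about $1/4$.

Suppose that the decoder never outputs a wrong message. Every subset of
$S$ is a possible outcome of the channel, so on
$\set{U}_0\cap\set{U}_1$ the receiver learns both messages by trying all
the subsets. For such decoders ROT with small error is indeed impossible.

Our decoder does err, with probability at most $\eps$, and the subsets on
which it errs defeat this attack. By erasing a pivotal bit, the receiver
can turn a bit of the true string $\omega_J$ of
Proposition~\ref{prop:F} from one to zero, and so obtain a second valid
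output. But by Lemma~\ref{lem:circuit} a typical received word has many
pivotal bits even when the sender has fixed the coin. The receiver can
thus alter the other strings $\omega_j$ in the same way, and each such
change adds a term to~\eqref{eq:out} that is unrelated to the sender's
input. By~\eqref{eq:close} and Lemma~\ref{lem:plant}, it cannot tell which
change is the valid one.

Finally, let $\ch{W}$ be a BSC with crossover probability in $(0,1/2)$.
Its rows are different and have the same support, so Case~II applies.
The BSC therefore also realizes $\ROT_\ell$ with error $\eps$ from a
number of uses that is polynomial in $\ell/\eps$. The only inefficient
part of this protocol is the codebook of Case~II, and we do not know
whether it can be avoided.

\end{document}
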